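\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\Qbar{\overline{\Q}}
\newcommand\Ql{\Q_\ell}
\newcommand\G{\Gamma}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\g{\mathfrak g}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tr{tr}

\title[Noncongruence subgroups with open Galois image]
{Infinitely many noncongruence subgroups whose Galois representations have open image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F80 (Primary); 11G18, 11G32 (Secondary)}

\begin{document}
\begin{abstract}
Scholl found three noncongruence subgroups for which the primitive part of the $\ell$-adic parabolic cohomology, in even weight, has open image in the group of symplectic similitudes. We obtain infinitely many groups with open image, and treat all weights $\ge3$. For almost every Belyi polynomial $x^a(1-x)^b$, the associated subgroup of $SL_2(\Z)$ gives representations of $\Gal(\Qbar/\Q)$ whose images are open in the full group of symplectic or orthogonal similitudes, for $\ell=2$ and for a set of primes $\ell$ of density one. For Scholl's three groups we find the exact image for all large $\ell$, and prove adelic openness away from one prime.
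\end{abstract}
\maketitle

\section{Introduction}

Let $\G$ be a subgroup of finite index of the modular group whose modular curve has a model over $\Q$, and let $k\ge1$. (For odd $k$ we fix a model of the universal elliptic curve as well.) Parabolic cohomology with coefficients in $\Sym^k$ attaches to the cusp forms of weight $k+2$ on $\G$ a compatible system of $\ell$-adic representations of $G_\Q=\Gal(\Qbar/\Q)$ \cite{S1}. After removing the direct summand that comes from the smallest congruence subgroup containing $\G$, one is left with the primitive part
\[
\rho_\ell\colon G_\Q\to GL(V_\ell).
\]
It occurs in the cohomology of a Kuga--Sato variety, is pure of weight $k+1$, and is Hodge--Tate with weights $0$ and $-k-1$ \cite{De,Fa,S1}. There is a perfect pairing $V_\ell\otimes V_\ell\to\Ql(-k-1)$, alternating for even $k$ and symmetric for odd $k$. We call $\ell$ \emph{full} if the image of $\rho_\ell$ is open in the group of similitudes of this pairing. By Bogomolov's theorem \cite{Bog}, this holds as soon as the Zariski closure of the image contains the identity component of that group.

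Let $\G_{43}$, $\G_{52}$ and $\G_{711}$ be the subgroups of $PSL_2(\Z)$ of index $7$, $7$ and $9$ with the indicated cusp widths. For them $\dim V_\ell=k$, and the main result of \cite{S3} is the following.

\begin{thm}[Scholl]\label{scholl}
Let $\G$ be $\G_{43}$, $\G_{52}$ or $\G_{711}$, and let $p=7$, $7$ or $2$ respectively. For even $k\ge2$, every prime $\ell\ne p$ is full.
\end{thm}

The proof uses an element of inertia which acts on the whole of $V_\ell$ as one Jordan block. Such a block has size at most $k+2$, whereas $\dim V_\ell$ grows with the index of $\G$, so the method is confined to small groups. The infinite families studied since, such as that of Li, Liu and Long \cite{LLL}, lie at the other extreme: their representations break into two-dimensional pieces over a finite extension. We know of no infinite family for which open image has been proved in all weights.

Let $\Delta\subset\G(2)$ be the congruence subgroup generated by
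$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
Its modular curve is the $\lambda$-line with the points $0,1,\infty$ removed, and it carries the Legendre family of elliptic curves. For coprime integers $0<a<b$ put $n=a+b$. The polynomial
\[
\lambda=\beta(u)=u^a\Bigl(\frac{n-au}{b}\Bigr)^b
\]
is ramified only over $0,1,\infty$, and so defines a subgroup $\Delta_{a,b}\subset\Delta$ of index $n$. The monodromy group of $\beta$ is $S_n$, being generated by $(1\,2\,\dots\,n)$ and $(1\ \,a{+}1)$. Hence for $n\ge7$ the group $\Delta_{a,b}$ is noncongruence, and $\Delta$ is the smallest congruence subgroup containing it. Put
\[
P(y)=\frac{by^n-ny^b+a}{(y-1)^2}\in\Z[y]
\]
and consider the following conditions on $(a,b)$:
\begin{itemize}
\item[(H1)] $n\ge11$, and some prime $p$ with $5\le p<n$ divides $n$ exactly once;
\item[(H2)] some odd prime $q$ divides $a$ exactly once;
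\item[(H3)] the Galois group of $P$ is transitive and primitive on the roots.
\end{itemize}

\begin{thm}\label{main}
\emph{(i)} Conditions \emph{(H1)--(H3)} hold for all coprime pairs $a<b$ outside a set of density zero, the pairs being ordered by $n$. They also hold whenever $a=3$ and \emph{(H1)} holds.

\emph{(ii)} Suppose they hold, and let $\G=\Delta_{a,b}$. Let $k\ge1$ be arbitrary. Then $V_\ell$ has dimension $2d$, where $d=\lfloor (n-1)k/2\rfloor$. The prime $2$ is full, and the set of full primes has density one. For every $\ell$, the Zariski closure of the image of $\rho_\ell$ has the maximal rank $d+1$.
\end{thm}

For example, the theorem applies to $\Delta_{3,\,2p-3}$ for every prime $p\ge7$. For odd $k$ it gives open subgroups of groups of orthogonal similitudes. Scholl suggested in \cite{S3} that odd weights should lead to such groups; the dimension is necessarily even, by Hodge symmetry.

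We also sharpen Theorem~\ref{scholl} itself. Let $J_\ell$ be the group of similitudes of $V_\ell$ which preserve the lattice defined by integral cohomology and whose multiplier lies in $(\Z_\ell^\times)^{k+1}$. It contains the image of $\rho_\ell$.

\begin{thm}\label{adelic}
Let $\G$, $p$ and $k$ be as in Theorem~\ref{scholl}. The image of $G_\Q$ in $\prod_{\ell\ne p}J_\ell$ is open. In particular, for all but finitely many $\ell$ the image of $\rho_\ell$ equals $J_\ell$ and contains $Sp_k(\Z_\ell)$.
\end{thm}

One expects every $\ell$ to be full in Theorem~\ref{main}, and the prime $\ell=p$ to be no exception in Theorem~\ref{adelic}. We do not prove either statement.

For $\Delta_{a,b}$ the representation of the decomposition group at $p$ is very reducible, and the proof of irreducibility is global. Vanishing cycles give many Jordan blocks of size $k$, and the determinant argument of \cite{S3} shows that a subrepresentation cannot cut through one of them. Reduction modulo $2$ involves the permutation representation on the cusps, and this forces certain blocks into a single constituent. Any other constituent would have pro-$2$ image. We exclude that by restricting cocycles to the decomposition group of a cusp (Proposition~\ref{noinv}).

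Several ideas come from elsewhere. The vanishing cycle computation is a variant of Scholl's in \cite{S2}. The use of a permutation module modulo $2$, and of Kummer classes of branch points, follows work of Zarhin \cite{Za} and Yelton \cite{Ye} on hyperelliptic Jacobians. The polynomials $P$ are those of Borisov \cite{Bor}, who proved that almost all of them are irreducible; our discriminant estimate follows his. The passage from $\ell=2$ to other primes is by the method of maximal tori of Larsen and Pink \cite{LP}, and is close to work of Huryn and Zhang \cite{HZ}. The argument modulo $\ell$ for Theorem~\ref{adelic} is modelled on Serre's in \cite{Se1}.

\section{Local part}

Let $E/\Q_p$ be a finite extension, with integers $\cO$, maximal ideal $\mathfrak m$ and valuation $v$. Consider an elliptic curve, with invariant $j$, over a dense open subset of $X=\PP^1_E$. Let $A$ be either $\Ql$ with $\ell\ne p$, or $\F_\ell$ with $\ell$ sufficiently large. Let $\cG$ be the direct image on $X$ of the $k$-th symmetric power of the first cohomology of the curve with coefficients in $A$. We form nearby cycles on the model $\PP^1_\cO$, with geometric special fibre $X_s$, and write $\Phi_x=(R^1\Psi\cG)_x$.

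Let $x$ be a rational point of the special fibre, given by $u=0$ for a coordinate $u$ on $\PP^1_\cO$, and let $R$ be the henselian local ring at $x$. We call $x$ a \emph{collision of order $c\ge2$} if $1/j$ is the product of a unit of $R$ with residue $1$ and a polynomial
\[
f=\kappa\prod_{i=1}^c(u-u_i)^{e_i},\qquad 0\ne\kappa\in\cO,\quad e_i\ge1,
\]
where the $u_i\in\mathfrak m$ are distinct and all $v(u_i-u_{i'})$, $i\ne i'$, are equal. For odd $k$ we also require the curve to have a Weierstrass model over $R$ with nodal closed fibre.

\begin{lem}\label{local}
\emph{(i)} The map $H^1(X_{\overline E},\cG)\to\bigoplus_x\Phi_x$, summed over any finite set of collisions, is surjective.

\emph{(ii)} Let $x$ be a collision of order $c$. After a finite extension of $E$, independent of $\ell$, the composition factors of $\Phi_x$ are $A(-1),\dots,A(-k)$, each $c-1$ times. Inertia acts unipotently, and its logarithm has $c-1$ Jordan blocks of size $k$.
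\end{lem}

\begin{proof}
Let $\cK(f)$ be the $k$-th symmetric power of the extension of $A(-1)$ by $A$ given by the Kummer class of $f$. Up to a Tate twist it has a nilpotent endomorphism $T$ with one Jordan block, and its monodromy at $u_i$ is $\exp(e_iT)$. The Tate parameter differs from $f$ by a unit with residue $1$, which is $\ell$-divisible. So, after an unramified extension of $E$, Tate's uniformisation identifies $\cG$ with $\cK(f)$ over $R[1/pf]$. (We apply it at the cusp of the $j$-line over $\Z_p$; by Abhyankar's lemma the henselisation and the completion there have the same tame coverings.) Thus the nearby cycles of $\cG$ at $x$ are those of the direct image $\cG'$ of $\cK(f)$ on $X$.

Put $e=\sum e_i$. Forgetting the Galois action, the restriction of $R\Psi\cG'$ to $X_s-\{x\}$ is the direct image of $\cK(u^e)$ from $\mathbb G_m$. This sheaf has $H^1=H^1_c=0$ and $\dim H^2_c=1$. Since $\dim H^2(X_{\overline E},\cG')=1$ and $R^2\Psi\cG'=0$, the exact sequence for cohomology with compact supports gives
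\[
H^1(X_{\overline E},\cG')\simeq\Phi_x .
\]
The exact sequence for cohomology with supports in $x$ then shows that $H^1_{\{x\}}(R\Psi\cG')\to\Phi_x$ is surjective. This assertion is local at $x$, so it holds for $\cG$. The map factors through $H^1(X_{\overline E},\cG)$, and classes supported at $x$ vanish at other points. This proves (i).

The sheaf $\cG'$ has a filtration whose graded pieces are the constant sheaf $A$ and the extensions by zero of $A(-1),\dots,A(-k)$ from the complement of $\{u_1,\dots,u_c,\infty\}$. Its $H^0$ is $A$ and its $H^2$ is $A(-k-1)$. Taking Euler characteristics gives the composition factors of $\Phi_x$.

Let $M$ be a generic stalk of $\cG'$. A parabolic cocycle is given by its values on loops around the $u_i$. These are arbitrary elements of $TM$, the condition at $\infty$ being automatic. Hence
\[
\Phi_x\simeq (TM)^c\big/\bigl\{\bigl((\exp(e_iT)-1)m\bigr)_i : m\in M\bigr\}
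\]
is free of rank $c-1$ over $A[T]/T^k$. Finally put $\delta=u_2-u_1$ and $u=u_1+\delta z$. Then $f=\kappa\delta^ef_0(z)$, where $f_0$ is monic and its $c$ roots are integral and distinct modulo $\mathfrak m$. The parabolic cohomology of $\cK(f_0)$ is therefore unramified. The constant factor twists the action of inertia by $\exp(\pm v(\kappa\delta^e)t_\ell T)$, where $t_\ell$ is the tame character. Since $v(\kappa\delta^e)>0$, this proves (ii).
\end{proof}

\section{Number-theoretic part}

In this section we prove Theorem~\ref{main}(i), and show that $\rho_2$ is absolutely irreducible for $\G=\Delta_{a,b}$.

Let $U$ be the open modular curve of $\Delta_{a,b}$, and put $u'=(n-au)/b$. The cusps over $\lambda=0$ are $u=0$ and $u'=0$, and the only cusp over $\lambda=\infty$ is $u=\infty$. At a cusp over $\lambda=1$ we have $u^au'^b=1$, so $u=y^{-b}$ and $u'=y^a$ for a unique $y$. The relation $au+bu'=n$ says that $y$ is a root of
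\[
g(y)=by^n-ny^b+a .
\]
The double root $y=1$ gives the ramified cusp $u=1$. The other $n-2$ cusps over $\lambda=1$ are unramified, and we identify them with the set $\Sigma$ of roots of $P$.

\begin{lem}\label{roots}
Let $p$ be an odd prime dividing one of the numbers $e\in\{a,b,n\}$ exactly once. The orbits of the inertia group $I_p$ on $\Sigma$ are:
\begin{itemize}
\item one orbit of size $p-2$, on which $v_p(y-1)=1/(p-2)$;
\item for each $(e/p)$-th root of unity $\eta\ne1$, one orbit of size $p$, on which $v_p(y-\eta)=1/p$;
\item if $e=a$, one orbit of size $b$, on which $v_p(y)=1/b$;
\item if $e=b$, one orbit of size $a$, on which $v_p(y)=-1/a$.
\end{itemize}
\end{lem}

\begin{proof}
The last two cases are read off from the Newton polygon of $g$. Modulo $p$, the polynomial $g$ is a nonzero monomial times $(y^{e/p}-1)^p$. For $e=n,a,b$ the value $g(\eta)$ is $n(1-\eta^b)$, $a(1-\eta^b)$, $b(\eta^a-1)$ respectively, and $P(1)=abn/2$. These all have valuation $1$. So the factor of $P$ over $\Q_p^{\mathrm{nr}}$ belonging to each residue class is an Eisenstein polynomial in $y-\eta$ or $y-1$.
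\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\emph{(i)}]
Suppose first that $a=3$ and (H1) holds. The orbits of $I_3$ have sizes $b$ and $1$, and $I_p$ has no fixed point. So the Galois group is doubly transitive.

For the general assertion, fix a large number $B$. Consider the coprime pairs $a<b$ such that $a\ge n/B$, the powerful parts of $a$ and $n$ are at most $B$, and each of $a,b,n$ is exactly divisible by some prime in $[5,B]$. The upper density of the remaining pairs tends to $0$ as $B\to\infty$. It is enough to prove (H3) for the pairs considered, when $n$ is large and $(a,b)$ lies outside finitely many lines.

Suppose $P$ is reducible. By Lemma~\ref{roots} it has an irreducible factor of degree at least $b$. Let $Q\in\Z[y]$ be another irreducible factor, of degree $m<b$. The roots of $Q$ are units at every odd prime exactly dividing $a$, and $Q(0)\mid a$. So $|Q(0)|\le2B$. A complex root with $|y|\le1$ satisfies $a\le2n|y|^b$, that is, $|y|^{-b}\le2B$. Hence the Mahler measure of $Q$ is at most $4B^2$, and Mahler's inequality gives
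\[
|\operatorname{disc}Q|^{1/m}\le16B^4n .
\]
At a prime $p\ge5$ exactly dividing $an$, all ramification indices of the field defined by $Q$ are at least $3$, by Lemma~\ref{roots}. So $v_p(\operatorname{disc}Q)\ge2m/3$, and
\[
|\operatorname{disc}Q|^{1/m}\ge(an/6B^2)^{2/3}\ge(n^2/6B^3)^{2/3}.
\]
This bounds $n$ in terms of $B$.

Now suppose that the Galois group is transitive, with blocks of size $m$, where $1<m\le(n-2)/2<b$. Let $q\in[5,B]$ exactly divide $a$. The $I_q$-orbit of size $b$ meets $h>1$ blocks. These are permuted transitively by $I_q$, so every orbit in their union has size divisible by $h$. As $q\nmid b$, no orbit of size $q$ lies in the union. Therefore
\[
\text{either}\quad m\mid b,\qquad\text{or}\quad hm=b+q-2\ \text{ and }\ h\mid q-2 .
\]
In the second case the number $h'$ of all blocks is less than $2h$, and $h(a+b-2)=h'(b+q-2)$. This puts $(a,b)$ on one of finitely many lines. In the first case $m\mid a-2$, so $m<a$. We may then repeat the argument at a prime $q'\in[5,B]$ exactly dividing $b$. Since $m\nmid a$, we find $hm=a+q'-2$ for some $h\mid q'-2$. Then $m\mid q'$, so $a\le B^2$ and $n\le B^3$.
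\end{proof}

From now until Theorem~\ref{main} is proved we assume (H1)--(H3), and $p,q$ are the primes occurring there. Let $\Omega$ be the maximal pro-$2$ extension of $\Q$, and $G'=\Gal(\Qbar/\Omega)$. Then $\Omega$ is quadratically closed, and $G'$ has no nontrivial pro-$2$ quotient.

\begin{lem}\label{kummer}
\emph{(i)} Some element of $I_p$ acts on $\Sigma$ as a $(p-2)$-cycle. The Galois group of $P$ contains $A_{n-2}$, and $P$ is irreducible over $\Omega$.

\emph{(ii)} For $y\in\Sigma$, the elements $y$ and $z=y^{-b}-1$ are independent modulo squares in $\Omega(y)^\times$.
\end{lem}

\begin{proof}
(i) On the orbit of size $p-2$, the group $I_p$ acts through a cyclic group. On each orbit of size $p$ it acts through a solvable transitive group, whose order divides $p(p-1)$. As this is prime to $p-2$, we obtain the cycle. We have $1<p-2<(n-2)/2$, so Marggraff's theorem \cite[Theorem 13.5]{Wi} shows that the primitive Galois group contains $A_{n-2}$. The image of $G'$ is then $A_{n-2}$.

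(ii) Put $K=\Q(y)$. Since $\Gal(K\Omega/K)=\Gal(\Omega/\Q)$, an element of $K^\times$ which is a square in $K\Omega$ lies in $\Q^\times K^{\times2}$. There are places of $K$ over $p$ with the odd ramification indices $p-2$ and $p$. An element of $\Q^\times K^{\times2}$ has valuations of the same parity at both. But $z$ and $yz$ are uniformisers at the first and units at the second.

Suppose $y\in rK^{\times2}$ with $r\in\Q^\times$. At the place over $q$ with ramification index $q-2$ the element $y$ is a unit, so $v_q(r)$ is even. This is impossible, because $y$ is a uniformiser at another place over $q$.
\end{proof}

The monodromy of the Legendre family is unipotent at $\lambda=0,1$, and is the negative of a unipotent at $\infty$. The parabolic cohomology $V_\Delta$ of the $\lambda$-line therefore has dimension $k-2$ for even $k$, and $k-1$ for odd $k$. The cohomology of $U$ has dimension $n(k+1)$. Its parabolic part $V_\Delta\oplus V_\ell$ has codimension $n+2$, or $n+1$ if $k$ and $n$ are both odd. Hence $\dim V_\ell=2d$, and
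\begin{equation}\label{dim}
2d\ge(n-1)k-1\ge(n-2)k\ge9k .
\end{equation}

Now take $\ell=2$ and put $V=V_2\otimes\Qbar_2$. If $W\subset V$ is $G_\Q$-stable, then $\det W$ is a Hodge--Tate character of $G_\Q$. So it is the product of a character of finite order and a power $\chi^{-r}$ of the cyclotomic character. Purity and the Hodge--Tate weights give
\begin{equation}\label{det}
2r=(k+1)\dim W,\qquad (k+1)\mid r .
\end{equation}
In particular $\dim W$ is even.

Let $H$ be the image of $G_\Q$ in the product of $GL(V)$ and the symmetric group of $\Sigma$, and let $H'$ be the image of $G'$. Let $D$ be the nontrivial composition factor of the permutation module $\F_2^\Sigma$. It is absolutely irreducible under $A_{n-2}$.

\begin{lem}\label{mod2}
The kernel of the action of $H$ on $\Sigma$ is a pro-$2$ group, and $G'$ acts trivially on $V_\Delta$. The composition factors of the reduction of $V$ are $D$, with multiplicity $k$, and trivial modules.
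\end{lem}

\begin{proof}
The $2$-torsion of the Legendre curve is rational, so the integral coefficient sheaf is constant modulo $2$. Its first cohomology on $U_{\Qbar}$ with coefficients reduced modulo $2$ is therefore a sum of $k+1$ copies of $H^1(U_{\Qbar},\F_2)$. This last module is the sum of $\F_2^\Sigma$ and a trivial module. Passing to parabolic cohomology removes a local term of dimension at most one for each cusp, and the terms at $\Sigma$ reduce to one copy of $\F_2^\Sigma$. On the $\lambda$-line only trivial modules occur. The assertions follow.
\end{proof}

Consequently a permutation of odd order lifts to an element of $H$ of the same order. Choose $\sigma\in H$ of order $p-2$, in the image of $I_p$, lifting the $(p-2)$-cycle. Choose $\tau\in H$ of order $3$ lifting a $3$-cycle. Both lie in $H'$. The closed normal subgroup generated by either has pro-$2$ quotient, and so equals $H'$.

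For an $H'$-stable subspace $W\subset V$, let $\alpha(W)$ be the multiplicity of $D$ in its reduction, and let $W^\zeta$ be the $\zeta$-eigenspace of $\sigma$. Brauer characters give
\begin{equation}\label{brauer}
\dim W^\zeta=\alpha(W)\qquad(\zeta^{p-2}=1,\ \zeta\ne1).
\end{equation}
Likewise each primitive cube root of unity is an eigenvalue of $\tau$ on $V$ with multiplicity $k$.

Let $N$ be the logarithm of the monodromy of $V$ at $p$. It commutes with $\sigma$.

\begin{prop}\label{blocks}
Let $\zeta\ne1$ be a $(p-2)$-th root of unity.
\begin{itemize}
\item[(i)] $N^k=0$. If $k\ge2$, not all Jordan blocks of $N$ have size $k$.
\item[(ii)] $N$ acts on $V^\zeta$ as a single Jordan block of size $k$.
\item[(iii)] If $W\subset V$ is $G_\Q$-stable and $W^\zeta\ne0$, then $W\supset V^\zeta$.
\end{itemize}
\end{prop}

\begin{proof}
The polynomial $\beta$ lies in $\Z_p[u]$ and reduces to $u^n$. So on $\PP^1_{\Z_p}$ there are no vanishing cycles except at $u=0$ and at the $(n/p)$-th roots of unity. Over a finite extension $E$ of $\Q_p$, each of these points is a collision. Indeed, two cusps specialise to $0$, there are $p-1$ specialising to $1$, and $p$ specialise to each of the other points. To check equidistance we may use the coordinate $y$, since $p\nmid b$. At $1$ it holds because the elements $y-1$ are the conjugates of a uniformiser of a tame extension. At the other roots of unity it holds because $I_p$ acts isometrically and transitively, hence primitively, on the $p$ cusps.

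The kernel of the map in Lemma~\ref{local}(i) is now the parabolic cohomology of the special fibre. It contains $V_\Delta$, is unramified, and is pure of weight $k+1$ by \cite[3.2.3]{De}. We obtain an exact sequence
\[
0\to V_{\mathrm{nr}}\to V\to\Phi\to0
\]
of representations of the decomposition group. Here $V_{\mathrm{nr}}$ is unramified and pure of weight $k+1$. On $\Phi$ the operator $N$ has $\mu=n-n/p$ blocks of size $k$, and the weights are $2,4,\dots,2k$, each with multiplicity $\mu$. By \eqref{dim}, $\dim V_{\mathrm{nr}}\ge(n/p-1)k-1\ge k-1$.

Choose a Frobenius element over $E$ and decompose $V=\bigoplus V[w]$ according to its weights. Then $2\le w\le2k$ and $NV[w]\subset V[w-2]$, so $N^k=0$. If $k\ge2$, then $\ker N\supset V[2]\oplus V_{\mathrm{nr}}$. This has dimension $\mu+\dim V_{\mathrm{nr}}>\dim V/k$, which proves (i).

Since $\sigma$ is trivial on $V_{\mathrm{nr}}$, the space $V^\zeta$ is isomorphic to an $N$-stable direct summand of $\Phi$. It has dimension $k$ by \eqref{brauer}, which proves (ii).

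For (iii) we may assume $k\ge2$. For $i>0$ the map $N^i\colon V[k+1+i]\to V[k+1-i]$ is bijective, so
\[
\dim W[k+1+i]\le\dim W[k+1-i].
\]
By \eqref{det} the average weight of $W$ is $k+1$, so equality holds for all $i$. In particular $W[2]=N^{k-1}W[2k]$. Now $W^\zeta$ contains the line $N^{k-1}V^\zeta\subset V[2]$. That line therefore lies in $N^{k-1}W$, and hence in $N^{k-1}W^\zeta$. By (ii), $W^\zeta=V^\zeta$.
\end{proof}

\begin{prop}\label{noinv}
$V^{G'}=0$.
\end{prop}

\begin{proof}
Fix a rational base point on $U$. Write $\bar\pi=\pi_1(U_{\Qbar})$ and $\pi=\pi_1(U_\Omega)=\bar\pi\rtimes G'$. Let $L=\Sym^k\Z_2^2$ be the stalk of the integral coefficient sheaf. Then $\pi$ acts on $L$ through a pro-$2$ group, so $G'$ acts trivially. Let $Z$ be the module of cocycles $\bar\pi\to L$ whose class in $H^1(\bar\pi,L\otimes\Q)$ is parabolic and fixed by $G'$. It is saturated in the module of all cocycles. The coboundaries have rank $k+1$, so by Lemma~\ref{mod2}
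\begin{equation}\label{rank}
\operatorname{rank}Z=\dim V^{G'}+
\begin{cases}2k-1&\text{if $k$ is even,}\\ 2k&\text{if $k$ is odd.}\end{cases}
\end{equation}
The group $G'$ acts unipotently on $Z$, hence through a pro-$2$ group, hence trivially. So each $c\in Z$ extends to a cocycle on $\pi$ which vanishes on $G'$.

Reducing modulo $2$ and applying Kummer theory, we obtain an injection
\[
Z/2Z\hookrightarrow\operatorname{Hom}(\pi,L/2L)=\cO(U_\Omega)^\times\otimes L/2L .
\]
Choose integers with $as-br=1$ and put $\xi=u^ru'^s$. Since $P$ is irreducible over $\Omega$, the units $\lambda$, $1-\lambda$, $\xi$, $u-1$ form a basis of $\cO(U_\Omega)^\times$ modulo squares. Write the image of $c$ as
\[
\bar c=\lambda\otimes c_0+(1-\lambda)\otimes c_1+\xi\otimes c_2+(u-1)\otimes c_3 .
\]
We view $L/2L$ as the space of binary forms of degree $k$ over $\F_2$. Let $S$ be the space of forms of degree $k-1$. The vanishing cycles at $\lambda=0,1,\infty$ reduce to the three distinct nonzero linear forms, which we call $e_0,e_1,e_\infty$.

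Take a cusp $y\in\Sigma$. The function $t=1-\lambda$ is a local parameter there. The Galois group of $\Omega(y)((t))$ is generated by a generator $\gamma$ of inertia and by $G_y=\Gal(\Qbar/\Omega(y))$, acting on the coefficients of Puiseux series. The action of $G_y$ on $L$ extends to $G'$, because the sheaf comes from $\Omega((t))$. So this action is trivial. The map $\pi\to L\rtimes GL(L)$ defined by $c$ has pro-$2$ image, and $\Omega$ contains all roots of unity of $2$-power order. Hence the images of $\gamma$ and of any $h\in G_y$ commute, which means that
\[
(\gamma-1)c(h)=(h-1)c(\gamma)=0 .
\]
The invariants of $\gamma$ form a direct summand of $L$ of rank one, reducing to $\F_2e_1^k$. Thus $\bar c|_{G_y}$ takes values in this line. At the cusp we have $\lambda=1$, $\xi=y$ and $u-1=z$, and $G_y$ fixes $\sqrt t$. So $\bar c|_{G_y}=y\otimes c_2+z\otimes c_3$. By Lemma~\ref{kummer}(ii),
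\[
c_2,\ c_3\in\F_2e_1^k .
\]

Next we use that $c$ is parabolic. If $\gamma$ generates inertia at a cusp over $\lambda=i$, then $c(\gamma)\in L\cap(\gamma-1)(L\otimes\Q)$. This module reduces to $e_iS$, provided that $i\ne\infty$ or $k$ is even. The cusps $u=0$ and $u'=0$ give
\[
ac_0+rc_2\in e_0S,\qquad bc_0+sc_2\in e_0S,
\]
so $c_0,c_2\in e_0S$. As $e_0$ does not divide $e_1^k$, it follows that $c_2=0$. The cusps in $\Sigma$ give $c_1\in e_1S$. Hence $Z/2Z$ embeds in $e_0S\oplus e_1S\oplus\F_2e_1^k$, which has dimension $2k+1$. For even $k$ the cusp $\infty$ imposes the further condition $nc_0+nc_1+c_3\in e_\infty S$, which $(0,0,e_1^k)$ does not satisfy.

In both cases \eqref{rank} gives $\dim V^{G'}\le1$. But $V^{G'}$ is $G_\Q$-stable, so its dimension is even.
\end{proof}

\begin{prop}\label{irred}
$V$ is irreducible.
\end{prop}

\begin{proof}
Let $W\ne0$ be a $G_\Q$-stable subspace. If $\alpha(W)=0$, then $\sigma$ is trivial on $W$ by \eqref{brauer}. Then so is $H'$, contrary to Proposition~\ref{noinv}. Hence $\alpha(W)>0$, and Proposition~\ref{blocks}(iii) gives $\alpha(W)=k$. Thus $\sigma$ is trivial on $V/W$, and therefore on $W^\perp$. By the same argument $W^\perp=0$.
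\end{proof}

\section{Lie-theoretic part}

We keep the notation of the last section and prove that $2$ is full. Let $G$ be the Zariski closure of the image of $\rho_2$ in $GL(V)$. Its identity component $G^\circ$ is reductive by Proposition~\ref{irred}. Over the completion of $\Qbar_2$, the Lie algebra of $G^\circ$ contains the Hodge--Tate element, which has exactly two eigenvalues \cite[\S1.4]{Se2}. In particular $G^\circ$ is not contained in the scalars.

\begin{lem}\label{prim}
There is no decomposition $V=\bigoplus_{i\in I}W_i$, with $|I|>1$, whose summands are permuted transitively by $H$.
\end{lem}

\begin{proof}
Each $W_i$ would be stable under $N$. If $H'$ acts trivially on $I$, then the numbers $\alpha(W_i)$ are equal, and so are all positive. The decomposition $V^\zeta=\bigoplus W_i^\zeta$ then contradicts Proposition~\ref{blocks}(ii).

So $\sigma$ and $\tau$ both act nontrivially on $I$. Let $W$ be the sum of the $W_i$ in a nontrivial orbit of $\sigma$. For some $\zeta\ne1$ the space $W^\zeta$ is a nonzero $N$-stable direct summand of $V^\zeta$, so it has dimension $k$. An eigenvector in $W$ is determined by one of its components, so $\dim W_i\ge k$. On the other hand, each $3$-cycle of $\tau$ on $I$ contributes $\dim W_i$ to a nontrivial eigenspace of $\tau$, which has dimension $k$. Hence $\dim W_i=k$, and $\tau$ acts on $I$ as a single $3$-cycle.

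The image of $H'$ in the symmetric group of $I$ is thus generated by $3$-cycles. So it is the product of the alternating groups of its orbits, and these orbits have equal size. By Lemma~\ref{mod2}, its composition factors have order $2$, apart from at most one copy of $A_{n-2}$. It follows that there is one orbit and $|I|=n-2$. By \eqref{dim} this forces $k=1$.

Now $G^\circ$ acts on the lines $W_i$ by characters. They are not all equal, so they are distinct, by primitivity. The pairing therefore defines an involution of $I$ commuting with $A_{n-2}$, and this must be the identity. Then the square of each character is the multiplier. As $G^\circ$ is connected, the characters are all equal, which is a contradiction.
\end{proof}

\begin{lem}\label{tensor}
There is no decomposition $V=V'\otimes V''$, with both factors of dimension greater than $1$, for which $\sigma$ and all elements of $G^\circ$ are tensor products of operators.
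\end{lem}

\begin{proof}
We would have $\sigma=\sigma'\otimes\sigma''$ and $N=N'\otimes1+1\otimes N''$. Here $\sigma',\sigma''$ are semisimple, and $N',N''$ are nilpotent and commute with them. Call a pair of eigenspaces of $\sigma'$ and $\sigma''$ \emph{moving} if the product of the eigenvalues is some $\zeta\ne1$. The tensor product of a moving pair is an $N$-stable direct summand of $V^\zeta$, so it is a single Jordan block of size $k$. By the Clebsch--Gordan formula, one member of the pair is a line and the other is a block of size $k$.

Let $k\ge2$. We may suppose that for some moving pair the block lies in $V'$. Since $N^k=0$, this forces $N''=0$. Then in every moving pair the block lies in $V'$ and the line in $V''$. In particular $\sigma''$ is not scalar, so every eigenspace of $\sigma'$ belongs to a moving pair. Hence all blocks of $N'$, and so of $N$, have size $k$. This contradicts Proposition~\ref{blocks}(i).

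Let $k=1$. Both members of a moving pair are lines. So neither $\sigma'$ nor $\sigma''$ is scalar, and all their eigenspaces are lines. The fixed space of $\sigma$ then has dimension at most $\dim V'\le\frac12\dim V$. But its codimension is $p-3<\frac12(n-2)\le\frac12\dim V$.
\end{proof}

By Lemma~\ref{prim} and Clifford theory, the restriction of $V$ to $G^\circ$ is isotypic. By Lemma~\ref{tensor} it is irreducible. Let $\g$ be the derived Lie algebra of $G^\circ$. Then $V$ is a tensor product of irreducible modules for the simple ideals of $\g$.

If $\tau$ permuted three of these ideals cyclically, with modules of dimension $m\ge2$, we would have
\[
|\tr\tau|\le m^{-2}\dim V\le\tfrac14\dim V .
\]
But $\tr\tau=\dim V-3k\ge\frac23\dim V$, by \eqref{dim}. So $\tau$ preserves each simple ideal. Hence so does $H'$, and in particular $\sigma$. By Lemma~\ref{tensor}, $\g$ is simple.

After subtracting a scalar, the Hodge--Tate element is an element of $\g$ with exactly two eigenvalues on $V$. The irreducible modules admitting such an element are listed in \cite[\S3]{Se2}. Those which are self-dual are the following.
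\begin{center}
\begin{tabular}{ll}
$\g$&$V$\\
\hline
$A_{2m-1}$&$m$-th exterior power of the standard module\\
$B_m$&spin\\
$C_m$&standard\\
$D_m$&standard or half-spin
\end{tabular}
\end{center}
None of these is preserved by an outer automorphism of order $3$. So $\tau$ is a scalar multiple of a noncentral element of a maximal torus of $G^\circ$. Choose a root $\theta$ with $\theta(\tau)\ne1$. In the exterior power, spin and half-spin modules, at least a quarter of the weights $\omega$ satisfy $\langle\omega,\theta^\vee\rangle=1$. For each of these, $\tau$ is nontrivial on the weight space of $\omega$ or on that of $\omega-\theta$. This would give $2k\ge\frac14\dim V$, contrary to \eqref{dim}.

Hence $\g$ is $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. The multiplier has infinite order, so $2$ is full.

\section{Adelic part}

We use two general theorems of Serre. First, the rank of the Zariski closure of the image of $\rho_\ell$ is independent of $\ell$, and over a suitable number field the closures for the semisimplifications are all connected \cite[6.12, 6.14]{LP}. Second, over a further finite extension $F$ the $\rho_\ell$ are \emph{independent}: the image of $G_F$ in the product is the product of the images \cite[Th\'eor\`eme 1 and \S3.2]{Se3}. We fix such an $F$.

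\begin{proof}[End of the proof of Theorem~\ref{main}]
Since $2$ is full, the rank is $d+1$ for every $\ell$. In a symplectic or even orthogonal group, a proper connected reductive subgroup of maximal rank is reducible on the standard module. So $\ell$ is full whenever $V_\ell$ is absolutely irreducible under $G_F$.

For a good place $v$ of $F$, let $P_v\in\Q[T]$ be the characteristic polynomial of Frobenius. Suppose that there are three places prime to $\ell$ whose polynomials are separable and have over $\Ql$, respectively:
\begin{itemize}
\item[(1)] an irreducible factor of degree $2d-2$;
\item[(2)] no factor of degree $1$ or $2$;
\item[(3)] a linear factor.
\end{itemize}
Then $V_\ell$ is irreducible by (1) and (2), and its endomorphism algebra is $\Ql$ by (3). So $\ell$ is full.

Let $\mathcal W$ be the group of signed permutations of $d$ letters, and $\mathcal W_0$ its subgroup of type $D_d$, of index $2$. We say that an element of $\mathcal W$ has type (1), (2) or (3) if its cycles on the $2d$ signed letters have the corresponding pattern. Note that $d\ge5$. Each coset of $\mathcal W_0$ contains all three types: for (2), take a negative $(d-3)$-cycle times a $3$-cycle of either sign.

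A maximal torus of $Sp(V_\ell)$ or $SO(V_\ell)$ defines a homomorphism $\phi\colon G_{\Ql}\to\mathcal W$, up to conjugacy. In the orthogonal case, its composite with $\mathcal W\to\mathcal W/\mathcal W_0$ is the discriminant character $\delta$; in the symplectic case we put $\delta=1$. Conversely, every continuous $\phi$ lifting $\delta$ comes from a torus if the group is quasi-split \cite{Gi,Ra}. The same holds in any case if $\phi$ fixes no nonzero vector of $\Z^d$, since anisotropic maximal tori transfer to inner forms \cite[\S10]{Ko}.

The conjugates of the regular elements of a maximal torus of the similitude group form an open set which meets every open subgroup. So if we choose a torus at each of finitely many full primes, then independence and Chebotarev's theorem give a place $v$ with the following property: $P_v$ is separable, and at each chosen prime the local Galois group acts on its roots through the chosen $\phi$.

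We apply this first at the prime $2$. Fix a Frobenius lift $\varphi\in G_{\Q_2}$, and let $\eta$ be the unramified quadratic character. For $m=1$ and $m=3$ define $\phi$ as follows. On the first $d-m$ letters it is unramified, and $\varphi$ acts as a negative cycle. On the last $m$ letters it is the product of an unramified $m$-cycle and the scalar $\delta\eta$. This lifts $\delta$. If $\delta\eta\ne1$, then $\phi$ has no invariants. If $\delta\eta=1$, then the discriminant is nontrivial and the group is quasi-split. So $\phi$ comes from a torus, and $\phi(\varphi)$ has type (1) for $m=1$ and type (2) for $m=3$. Since $V_2$ is isotropic, there is also a torus for which $\phi(\varphi)$ has type (3).

We obtain three polynomials $P_v$ on whose roots $\varphi$ has the three types. Infinitely many primes $\ell$ have Frobenius conjugate to $\varphi$ in their common splitting field. Hence infinitely many primes are full.

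Now let $M/\Q$ be any finite Galois extension. The pairing on $V_\ell$ comes from a pairing over $\Q$, so for large $\ell$ the group is quasi-split and $\delta$ is unramified. Choose four such primes which are full, odd and unramified in $M$. At two of them choose $\phi$ unramified, with Frobenius mapping to a $d$-cycle and a $(d-1)$-cycle of $S_d$. At the other two let inertia act by exchanging the first two letters, and by changing both their signs, respectively; let $\delta$ act on the last letter. The Galois group of the resulting $P_v$ has doubly transitive image in $S_d$. Its Galois group over $M$ is a normal subgroup containing involutions of the two kinds just described, and therefore contains $\mathcal W_0$.

Repeating this, we find $v_1,v_2,\dots$ such that the Galois group of each $P_{v_i}$, over the splitting field of the earlier ones, contains $\mathcal W_0$. By Chebotarev's theorem, the primes for which one of the three types fails to occur among the first $m$ polynomials have density at most $3(1-|\mathcal W|^{-1})^m$. Letting $m\to\infty$ finishes the proof.
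\end{proof}

\begin{proof}[Proof of Theorem~\ref{adelic}]
The modular curves of $\G_{43}$, $\G_{52}$ and $\G_{711}$ are projective lines (see \cite[\S4]{S2}), with
\begin{gather*}
j=-\frac{(t+432)(t^2+80t-3888)^3}{7^7t^3},\qquad
j=\frac{(t+125)(t^2+5t-1280)^3}{7^7t^2},\\
j=\frac{256(t^3+4t^2+10t+6)^3}{4t^2+13t+32}.
\end{gather*}
Substitute $t=2+\sqrt7/u$, $t=1+\sqrt7/u$ and $t=1/(2u)$ respectively. Up to units at the point $u=0$ of the special fibre at $p$, the function $1/j$ becomes
\[
7^{7/2}u^4(2u+\sqrt7)^3,\qquad 7^{7/2}u^5(u+\sqrt7)^2,\qquad u^7(2+13u+64u^2).
\]
So in each case there is a collision $x$ of order $2$.

From now on $\ell$ is large in terms of $\G$ and $k$. The lattice in $V_\ell$ is then self-dual, and its reduction $\overline V$ is the primitive part of the parabolic cohomology with coefficients in $\F_\ell$. The complementary part has level one, so it is unramified at $p$. Since $\dim\overline V=k\ge2$, Lemma~\ref{local} gives $\overline V\simeq\Phi_x$ over a fixed finite extension $E$ of $\Q_p$. Thus the logarithm $N$ of monodromy is a single Jordan block on $\overline V$. The composition factors of $\ker N^m$ are $\F_\ell(-1),\dots,\F_\ell(-m)$.

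We first show that $\overline V$ is absolutely irreducible. A nonzero $G_\Q$-stable subspace must be $W=\ker N^m$ for some $1\le m\le k$. By Fontaine--Laffaille theory \cite{FL}, $\det W=\epsilon\bar\chi^{-r}$, where $0\le r\le k(k+1)$ and $\epsilon$ is unramified at $\ell$. The character $\epsilon$ is unramified outside the bad primes. At each of those, an open subgroup of inertia independent of $\ell$ acts unipotently \cite[\S3.2]{Se3}. So $\epsilon^B=1$ for some $B$ independent of $\ell$.

Evaluate $(\det W)^B$ on a Frobenius element over $E$, and on the Frobenius at one fixed good prime. We obtain congruences, modulo primes over $\ell$, between algebraic numbers drawn from a fixed finite set. For large $\ell$ these are equalities. The first gives $r=m(m+1)/2$. The second gives $r=m(k+1)/2$, by purity. Hence $m=k$.

Let $\mathfrak h\subset\mathfrak{sp}_k(\overline\F_\ell)$ be the Lie algebra generated by the $G_\Q$-conjugates of $N$. An $\mathfrak h$-stable subspace of dimension $m$ equals $\ker N^m$ and all its conjugates. So it is $G_\Q$-stable, and $\mathfrak h$ acts irreducibly.

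In characteristic zero, Katz's classification \cite[Proposition 4]{S3} shows that an irreducible subalgebra of $\mathfrak{sp}_k$ containing a nilpotent element with one Jordan block is either $\mathfrak{sp}_k$ or $\mathfrak{sl}_2$ acting by $\Sym^{k-1}$. In the second case, the eigenvalues of any matrix normalising it form a geometric progression. For fixed $k$ this is a first-order statement about algebraically closed fields, so it holds in all large characteristics. If $k\ge4$, Theorem~\ref{scholl} provides a Frobenius element no three of whose eigenvalues are in geometric progression, and this persists modulo all large primes. Therefore $\mathfrak h=\mathfrak{sp}_k$.

By Nori's theorem \cite[Theorem B]{No}, the image of $G_\Q$ modulo $\ell$ contains $Sp_k(\F_\ell)$. For $\ell\ge5$, a closed subgroup of $Sp_k(\Z_\ell)$ which maps onto $Sp_k(\F_\ell)$ is the whole group \cite{Se4}. Applying this to the closure of the commutator subgroup of the image, we find that the image contains $Sp_k(\Z_\ell)$. The multiplier is $\chi^{-k-1}$, so the image is $J_\ell$.

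If moreover $\ell>[F:\Q]$ and $\ell$ is unramified in $F$, then $\rho_\ell(G_F)$ contains every pro-$\ell$ subgroup of $J_\ell$ and has the same multipliers. So it equals $J_\ell$. For the finitely many other $\ell\ne p$ it is open in $J_\ell$, by Theorem~\ref{scholl}. The theorem now follows from independence over $F$.
\end{proof}

\end{document}
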